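\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,mdframed}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\avgsat}{\mathrm{avgsat}}
\newcommand{\score}{\mathrm{sc}}
\newcommand{\risk}{\mathrm{risk}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title{Optimal Proportionality in Committee Elections\\ with Positive and Negative Votes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study elections in which at most $k$ candidates are chosen and a voter gains one unit of utility for each approved winner and each disapproved loser. Kraiczy, Papasotiropoulos, Pierczy\'nski and Skowron proved that in this model Proportional Approval Voting (PAV) gives every $\ell$-cohesive group an average satisfaction of at least $(1-\frac{2}{k+4})\ell-\frac32$. We give a polynomial-time rule that guarantees more than $\ell-1$. This is optimal among all rules, and it implies Extended Justified Representation, which PAV fails in this model. The rule finds a local optimum of the PAV score and removes at most one of its members. We also show that PAV itself guarantees more than $\ell-\frac32$, which answers a question of the same authors, and that no concave Thiele rule has a smaller additive loss.
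\end{abstract}

\section{Introduction}

Suppose that at most $k$ out of $m$ candidates are to be elected, and that each voter may vote for a candidate, vote against it, or stay neutral. In the \emph{symmetric utility model} of \citet{kpps}, a voter counts the decisions that go her way: approved candidates that win and disapproved candidates that lose. A group of like-minded voters that could dictate the outcome would reject everything it jointly opposes and elect up to $k$ candidates it jointly supports. If this amounts to $d$ decisions and the group forms an $\alpha$-fraction of the electorate, then its proportional share is $\alpha d$. The group is called \emph{$\ell$-cohesive} if this share is at least $\ell$.

How much of its share can every group be promised at once? In classic approval elections, Proportional Approval Voting (PAV) keeps the average satisfaction of each group less than one unit below its share, and no rule does better \citep{aziz18}. The threshold of one unit matters because utilities are integers. For an integer $\ell$, an average above $\ell-1$ ensures that some member of the group receives $\ell$, which is the requirement of \emph{Extended Justified Representation} (EJR). With negative votes, PAV falls below this threshold, as a small variant of a construction by \citet{kpps} shows.

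\begin{example}\label{ex:intro}
Let $k=3$. There are six voters and six candidates, with the following preferences.
\begin{center}
\begin{tabular}{ccc}
\toprule
 & $C_1$ (3 candidates) & $C_2$ (3 candidates)\\
\midrule
$V_1$ (1 voter) & approve & disapprove\\
$V_2$ (5 voters) & neutral & approve\\
\bottomrule
\end{tabular}
\end{center}
The share of $V_1$ is $\frac16\cdot 6=1$, and the share of $V_2$ is $\frac56\cdot 3=\frac52$. PAV elects $C_2$, so the voter in $V_1$ gets nothing. Replacing one winner by a candidate from $C_1$ would raise her utility by two. PAV values these two units at $1+\frac12$, which is less than the loss of $\frac53$ incurred by $V_2$.

Now remove one winner and leave the seat empty. The voter in $V_1$ gets utility $1$ and the others get $2$, so both groups receive their shares rounded down. \hfill$\lrcorner$
\end{example}

In a general election, many overlapping groups may need help, and removing a winner harms the groups that approve it. We show that a single removal nevertheless always suffices.

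\subsection{Contribution of the Paper}

Our main result (Theorem~\ref{thm:main}) is a polynomial-time rule, \emph{Trimmed PAV}, that gives every $\ell$-cohesive group an average satisfaction greater than $\ell-1$. To our knowledge, the best previous guarantee for any rule was $(1-\frac{2}{k+4})\ell-\frac32$, the main theorem of \citet{kpps}, and it was not known whether EJR can always be satisfied for their notion of cohesiveness. The new bound is optimal for every integer $\ell\geq1$, and no rule that always fills all $k$ seats attains it (Proposition~\ref{prop:optimal}).

The proof uses a sharp analysis of PAV, which we present first. \citet{kpps} showed that the additive loss of $\frac32$ is unavoidable for PAV. They asked whether the multiplicative loss is unavoidable too, and which Thiele rule is best. We remove the multiplicative loss (Theorem~\ref{thm:pav}) and extend their lower bound to all concave Thiele rules (Theorem~\ref{thm:thiele}). The optimal additive loss is therefore $\frac32$ for concave Thiele rules and $1$ for arbitrary rules.

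\subsection{Related Work}

For approval ballots, EJR is due to \citet{aziz17}, and the average satisfaction of cohesive groups was studied by \citet{sanchez17} and \citet{skowron21}. \citet{aziz18} obtained the optimal bound of $\ell-1$ in polynomial time. We borrow from these works the technique of summing the effects of many swaps, as well as local search with a minimum improvement per step. Recently, \citet{becker26} proved that the core of an approval election is nonempty, and \citet{skowron26core} obtained the core up to one candidate for additive utilities. Both results concern nonnegative utilities for winners, so they do not cover negative votes.

Proportionality with negative votes was considered by \citet{talmon21}, under different axioms. Our model and notion of cohesiveness are those of \citet{kpps}, whose paper is the closest to ours. Without the bound $k$, the model becomes that of binary public decisions \citep{gorecki22}. With the bound, it is an instance of voting under feasibility constraints \citep{masarik24,skowron26general}, but the constraints do not form a matroid, as the analysis of PAV by \citet{masarik24} requires. Their axiom of Base EJR is satisfiable under all constraints, but it does not imply the guarantee studied here. In Example~\ref{ex:intro} it promises nothing to $V_1$, because the other voters can block all six of her wishes by claiming the three candidates in $C_2$.

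\section{Preliminaries}\label{sec:prelims}

An \emph{election} consists of a set $C$ of $m$ candidates, a set $V$ of $n$ voters, an integer $1\leq k\leq m$, and, for each voter $i$, disjoint sets $A_i,D_i\subseteq C$ of approved and disapproved candidates. We write $A_c$ and $D_c$ for the sets of voters who approve and disapprove a candidate $c$. A \emph{group} is a nonempty set $S\subseteq V$, and we put $A_S:=\bigcap_{i\in S}A_i$ and $D_S:=\bigcap_{i\in S}D_i$. A \emph{committee} is a set of at most $k$ candidates. For every $W\subseteq C$, let
\[
u_i(W):=|A_i\cap W|+|D_i\setminus W|,\qquad \avgsat_S(W):=\frac1{|S|}\sum_{i\in S}u_i(W).
\]

\begin{definition}[\citealp{kpps}]
Let $d_S:=|D_S|+\min(k,|A_S|)$. For a real number $\ell$, a group $S$ is \emph{$\ell$-cohesive} if $\ell\leq\frac{|S|}{n}\,d_S$. \hfill$\lrcorner$
\end{definition}

A committee $W$ satisfies \emph{EJR} if, for every integer $\ell$, each $\ell$-cohesive group contains a voter $i$ with $u_i(W)\geq\ell$. By the inequality between the arithmetic and harmonic means, for every $\ell$-cohesive group $S$ and every committee $W$,
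\begin{equation}\label{eq:amhm}
\sum_{i\in S}\frac{d_S}{u_i(W)+1}<n\quad\Longrightarrow\quad\avgsat_S(W)>\ell-1 .
\end{equation}
We use the following rules.

\begin{description}
\item[Thiele rules.] For a nondecreasing function $f$ on the nonnegative integers, the winning committees are those that maximize $\sum_{i\in V}f(u_i(W))$. The rule is \emph{concave} if $f(j)-f(j-1)$ is nonincreasing in $j$. \textbf{PAV} uses $H(j):=\sum_{t=1}^j 1/t$, and we write $\score(W):=\sum_{i\in V}H(u_i(W))$.

\item[Local search PAV.] Throughout the paper, $\eta:=\frac{1}{4(m+1)^3}$. A \emph{neighbor} of a committee $W$ is a committee obtained from $W$ by adding one candidate, removing one candidate, or doing both (a \emph{swap}). We call $W$ \emph{locally optimal} if no neighbor has a score above $\score(W)+\eta$. Every PAV winner is locally optimal. Since scores lie in $[0,nH(m)]$, repeatedly moving to a neighbor that is better by more than $\eta$ finds a locally optimal committee in at most $nH(m)/\eta$ steps, and hence in polynomial time.
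\end{description}

\section{Optimal Guarantees in the Symmetric Utility Model}

We begin with notation shared by the proofs of our guarantees. Fix a locally optimal committee $W$ and write $u_i:=u_i(W)$. Voter $i$ is \emph{content with} the candidates in $(A_i\cap W)\cup(D_i\setminus W)$; there are exactly $u_i\leq m$ of them. For $J\subseteq V$ and $c\in C$, define
\[
P(J):=\sum_{i\in J}\frac1{u_i+1},\qquad R(c):=\sum_{i\text{ content with }c}\frac1{u_i}.
\]
The score rises by $P(J)$ when each voter in $J$ gains one unit of utility. The quantity $R(c)$ is the score lost by the content voters when the decision on $c$ is reversed. A fraction with numerator zero is always read as zero.

Given a group $S$, choose $T\subseteq A_S$ with $|T|=\min(k,|A_S|)$, and let
\[
X:=T\setminus W,\qquad M:=T\cap W,\qquad Z:=D_S\cap W,\qquad N:=W\setminus(M\cup Z).
\]
The sets $M,Z,N$ partition $W$. The group wants to add $X$, keep $M$, and remove $Z$. Put $x:=|X|$, $z:=|Z|$, $r:=|M|+|D_S\setminus W|$ and $d:=d_S$. Then
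\begin{equation}\label{eq:count}
d=x+z+r,\qquad\text{and}\qquad r+|A_i\cap N|\leq u_i\quad\text{for all } i\in S.
\end{equation}
Moreover, since $|T|\leq k$,
\begin{equation}\label{eq:seats}
|W|=k\quad\Longrightarrow\quad x\leq|Z\cup N| .
\end{equation}
We say that $S$ is \emph{blocked} if $|W|=k$ and $xP(S)>\sum_{c\in X}R(c)$; in particular, $x\geq1$ for a blocked group. The other groups are handled by the standard argument.

\begin{lemma}\label{lem:easy}
If $S$ is $\ell$-cohesive and not blocked, then $\avgsat_S(W)>\ell-1$.
\end{lemma}
\begin{proof}
Reversing the decision on a candidate $c\in X\cup Z$ changes the score by at least $P(S)-R(c)$. Local optimality thus gives $zP(S)\leq\sum_{c\in Z}R(c)+k\eta$. We also have $xP(S)\leq\sum_{c\in X}R(c)+k\eta$. This follows from local optimality if $|W|<k$, and from $S$ not being blocked if $|W|=k$. Only voters outside $S$ contribute to $\sum_{c\in X\cup Z}R(c)$, and each contributes at most $1$. Using $x+z\geq d-u_i$ for $i\in S$, we get
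\[
(d+1)P(S)-|S|=\sum_{i\in S}\frac{d-u_i}{u_i+1}\leq(x+z)P(S)\leq n-|S|+2k\eta .
\]
As $P(S)\geq\frac1{m+1}>2k\eta$, it follows that $dP(S)<n$, and \eqref{eq:amhm} applies.
\end{proof}

\subsection{Proportional Approval Voting and Thiele Rules}

Our first theorem removes the multiplicative loss from the guarantee for PAV.

\begin{theorem}\label{thm:pav}
Let $W$ be a locally optimal committee, for instance a PAV winner. Then every $\ell$-cohesive group $S$ satisfies $\avgsat_S(W)>\ell-\frac32$.
\end{theorem}
\begin{proof}
We average over essentially the same moves as \citet{kpps}. The main difference is that we bound the loss of a voter outside $S$ by $1+\frac1{2k'}$, where their estimate corresponds to $1+\frac1{k'}$.

By Lemma~\ref{lem:easy} we may assume that $S$ is blocked. Let $k':=|Z\cup N|$ and $t:=x/k'$, so $0<t\leq1$ by \eqref{eq:seats}. Give weight $1/k'$ to each swap that adds a candidate from $X$ and removes one from $Z\cup N$. Give weight $1-t$ to each removal of a single candidate from $Z$. The total weight is $x+(1-t)z\leq k'\leq k$, and the moves involving any one candidate have total weight at most $1$. Let $\Delta_i$ be the weighted sum of the changes in $H(u_i)$, each move being applied to $W$ separately. By local optimality, $\sum_{i\in V}\Delta_i\leq k\eta$.

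Consider $i\in S$. Let $a:=|A_i\cap N|$ and $G:=t(k'-a)+z$. A swap leaves her utility unchanged if she approves the removed candidate. Otherwise it raises her utility by at least one, and by two if the removed candidate is in $Z$. Hence
\[
\Delta_i\geq t\left(\frac{k'-a}{u_i+1}+\frac{z}{u_i+2}\right)+\frac{(1-t)z}{u_i+1}=\frac{G-tz}{u_i+1}+\frac{tz}{u_i+2}.
\]
We have $G\geq2tz$ because $k'-a\geq z$, and $G\geq x+z-a\geq d-u_i$ by \eqref{eq:count}. Therefore
\[
\Delta_i\geq\frac G2\left(\frac1{u_i+1}+\frac1{u_i+2}\right)\geq\frac{G}{u_i+3/2}\geq\frac{d-u_i}{u_i+3/2}.
\]

Now consider $i\notin S$. Let $a:=|A_i\cap(Z\cup N)|$ and $b:=|D_i\cap X|$, so $a+b\leq u_i$. A move costs her at most $1/u_i$ for each involved candidate that she is content with, plus $\frac1{u_i(u_i-1)}$ if there are two such candidates. The latter happens in $ab\leq\binom{u_i}2$ swaps. Thus $\Delta_i\geq-1-\frac1{2k'}$.

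Put $\alpha:=|S|/n$ and $y:=\avgsat_S(W)$. Since $u\mapsto\frac{d-u}{u+3/2}$ is convex for $u\geq0$, summing over all voters gives
\[
\alpha\cdot\frac{d-y}{y+3/2}\leq(1-\alpha)\left(1+\frac1{2k'}\right)+\frac{k\eta}n .
\]
We divide by $1+\frac1{2k'}$. As $d-y\leq x+z\leq2k'$, we have $\frac{d-y}{1+1/(2k')}=d-y-\frac{d-y}{2k'+1}\geq d-y-1$. So $\alpha(d-y-1)\leq(1-\alpha+k\eta/n)(y+\frac32)$, that is,
\[
\alpha d+\frac\alpha2\leq y+\frac32+\frac{k\eta}{n}\left(y+\frac32\right).
\]
Since $k,y\leq m$, the last term is smaller than $\frac1{2n}\leq\frac\alpha2$. Hence $y>\alpha d-\frac32\geq\ell-\frac32$.
\end{proof}

Changing the scoring function does not reduce the additive loss. The next proof takes the instance that \citet{kpps} built for PAV and splits its majority into blocks whose ballots depend on the rule.

\begin{theorem}\label{thm:thiele}
For every concave Thiele rule and every $\epsilon>0$, some election has a winning committee $W$ and an $\ell$-cohesive group $S$ with $\avgsat_S(W)<\ell-\frac32+\epsilon$.
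\end{theorem}
\begin{proof}
Write $\delta(j):=f(j)-f(j-1)$. Fix an integer $y\geq0$ and let $\sigma:=\frac1{y+1}+\frac1{y+2}$. Choose $j\in\{y+1,y+2\}$ maximizing $j\delta(j)$, so that $\delta(y+1)+\delta(y+2)\leq\sigma j\delta(j)$. Let $k$ be a positive multiple of $(y+1)(y+2)$, and take disjoint candidate sets $C_1,C_2,C_3$ of sizes $k,k,y$. The group $S$ consists of $k$ voters who approve $C_1$ and disapprove $C_2\cup C_3$. Split $C_2$ into $k/j$ parts of size $j$. For each part, add $jk\sigma$ voters who approve that part and are otherwise neutral.

A committee that omits $t$ members of $C_2$ contains at most $t$ members of $C_1$. By concavity, compared with $C_2$, it gains at most $kt(\delta(y+1)+\delta(y+2))$ from $S$ and loses at least $kt\sigma j\delta(j)$ from the other voters. Hence $W=C_2$ wins, and $\avgsat_S(W)=y$. The group $S$ is $\ell$-cohesive for $\ell=\frac{2k+y}{1+k\sigma}$. As $k\to\infty$, this tends to $\frac2\sigma=y+\frac32-\frac1{4y+6}$. It remains to choose $y$, and then $k$, large enough.
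\end{proof}

\subsection{Trimmed PAV}

In Example~\ref{ex:intro}, PAV undervalues the voters who benefit from both halves of a swap. Our rule looks for a swap that would be profitable if their second unit of utility were worth as much as their first, and carries out only the removal. It requires a safety margin, which protects the voters who approve the removed candidate. For $i\in V$ and $g\in W$, let
\[
\zeta_i:=\frac{|D_i\cap W|}{|W\setminus A_i|+1},\qquad
\risk(g):=\sum_{i\in A_g}\frac{\zeta_i}{u_i(u_i+1)},
\]
and let
\[
\lambda(g):=\score(W)-\score(W\setminus\{g\})=R(g)-P(D_g).
\]
Note that $0\leq\zeta_i<1$, and that $\lambda(g)\geq-\eta$ by local optimality.

\begin{definition}
A candidate $g\in W$ is \emph{dispensable} if there is a candidate $c\notin W$ with
\begin{equation}\label{eq:test}
P(A_c\cap D_g)-R(c)>\lambda(g)+\risk(g)+2\eta .
\end{equation}
\end{definition}

\begin{mdframed}
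\textbf{Trimmed PAV.} Compute a locally optimal committee $W$. If $W$ has a dispensable member, pick any such member $g$ and return $W\setminus\{g\}$. Otherwise return $W$.
\end{mdframed}

The right-hand side of \eqref{eq:test} is at least $\eta$. Without negative votes the left-hand side is zero, so the rule then coincides with local search PAV. For $W=C_2$ in Example~\ref{ex:intro}, the condition reads $1>\frac23+2\eta$, and the rule removes one winner.

\begin{theorem}\label{thm:main}
Trimmed PAV runs in polynomial time, and its outcome $W^*$ satisfies
\[
\avgsat_S(W^*)>\ell-1
\]
for every real $\ell$ and every $\ell$-cohesive group $S$. In particular, $W^*$ satisfies EJR.
\end{theorem}

\begin{proof}
After the local search, the rule checks \eqref{eq:test} for at most $km$ pairs, using rational numbers of polynomial length. This gives the running time. EJR follows from the displayed bound because utilities are integers.

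The idea behind the bound is as follows. A group $S$ needs $x$ seats, and we compare the value of these seats with the score that the other voters derive from the current winners. If \eqref{eq:test} holds for a pair $(g,c)$, then the seat of $g$ is cheap, while every other winner is valuable enough to withstand a swap with $c$. The difference pays for the harm done to the supporters of $g$. If \eqref{eq:test} fails for all pairs, then we obtain swap inequalities in which both units gained by $S$ count in full. They contain the error terms $\risk(g)$, which we charge to the voters outside $S$.

Both cases use the following estimate. Let $c\notin W$ and $J\subseteq A_c$, and define
\[
w_i:=\begin{cases}u_i+1&\text{if } i\in J,\\ u_i-1&\text{if } i\in D_c,\\ u_i&\text{otherwise.}\end{cases}
\]
Then, for every $h\in W$,
\begin{equation}\label{eq:swap}
P(J)-R(c)\leq\sum_{i\in A_h}\frac1{w_i}-\sum_{i\in D_h}\frac1{w_i+1}+\eta .
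\end{equation}
To see this, note that $0\leq w_i\leq u_i(W\cup\{c\})$ and $\sum_iH(w_i)=\score(W)+P(J)-R(c)$. Also, $w_i\geq1$ for $i\in A_h$, since such a voter is content with $h$, and also with $c$ if $i\in D_c$. After we add $c$ and remove $h$, voter $i$ has utility at least $w_i-1$ if $i\in A_h$, at least $w_i+1$ if $i\in D_h$, and at least $w_i$ otherwise. The resulting score is at most $\score(W)+\eta$, which gives \eqref{eq:swap}.

Fix an $\ell$-cohesive group $S$.

\medskip\noindent\textbf{Case 1: the rule returns $W':=W\setminus\{g\}$.}
Let $c$ witness \eqref{eq:test}. Put $J:=A_c\cap D_g$, $\mu:=P(J)-R(c)$ and $u_i':=u_i(W')$, and define $w_i$ from $c$ and $J$ as above. Adding $c$ to $W$ would raise the score by at least $\mu>\eta$, so $|W|=k$.

If $g\in D_S$, then every member of $S$ gains one unit from the removal, and Theorem~\ref{thm:pav} gives $\avgsat_S(W')>\ell-\frac12$. So assume $g\notin D_S$. Let
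\[
Y:=(Z\cup N)\setminus\{g\},\qquad\kappa:=|Y|+1,\qquad a_i:=|A_i\cap Y|,\qquad b_i:=|D_i\cap X| .
\]
Then $Z\subseteq Y$, and $x\leq\kappa$ by \eqref{eq:seats}. Since $g\notin X\cup Y$, every voter satisfies $a_i+b_i\leq\min(u_i,u_i')$.

For $c'\in X$, the committee $W'\cup\{c'\}$ is a neighbor of $W$, so $\score(W'\cup\{c'\})-\score(W')\leq\lambda(g)+\eta$. We sum over $X$, and then use $\lambda(g)+\eta\geq0$ and \eqref{eq:test}:
\begin{equation}\label{eq:add}
\sum_{i\in S}\frac{x}{u_i'+1}-\sum_{i\notin S}\frac{b_i}{u_i'}\leq\kappa\,(\lambda(g)+\eta)<\kappa\,(\mu-\eta)-\kappa\,\risk(g).
\end{equation}
Next we sum \eqref{eq:swap} over $h\in Y$ and add the identity $\mu=P(J)-R(c)$. This gives
\begin{equation}\label{eq:remove}
\kappa\,(\mu-\eta)\leq\sum_{i\in V}L_i-\sum_{i\in S}\frac z{w_i+1},\qquad\text{where}\quad
L_i:=\begin{cases}\frac{a_i+1}{u_i+1}&\text{if } i\in J,\\[3pt] \frac{a_i}{u_i}&\text{if } i\notin J.\end{cases}
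\end{equation}
For $i\in D_c$ we used here that $\frac{a_i}{u_i-1}-\frac1{u_i}\leq\frac{a_i}{u_i}$, which holds because $a_i\leq u_i-1$.

Observe that $u_i'=w_i=u_i+1$ for $i\in J$, and $w_i\leq u_i$ for $i\notin J$. We need three bounds.
\begin{enumerate}
\item[(a)] For $i\notin S$ we have $\frac{b_i}{u_i'}+L_i\leq1$. If $i\in J$, the left-hand side equals $\frac{a_i+b_i+1}{u_i+1}$. Otherwise it is at most $\frac{a_i+b_i}{\min(u_i,u_i')}$.

\item[(b)] For $i\in S$ we have $\frac r{u_i'+1}+L_i\leq1$. Indeed, $r+a_i\leq u_i$ by \eqref{eq:count}. If $i\in J$, the left-hand side is at most $\frac{r+a_i+1}{u_i+1}$. Otherwise it is at most $\frac{r+a_i}{u_i}$, as $u_i'+1\geq u_i$.

\item[(c)] We have $\sum_{i\in S}\bigl(\frac z{u_i'+1}-\frac z{w_i+1}\bigr)\leq\kappa\,\risk(g)$. A term can be positive only if $i\in A_g$, and it is then at most $\frac z{u_i(u_i+1)}$. A voter $i\in S\cap A_g$ approves all of $M\cup\{g\}$, so $W\setminus A_i\subseteq Y$. Hence $\kappa\zeta_i\geq|D_i\cap W|\geq z$.
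\end{enumerate}
Combining \eqref{eq:add}, \eqref{eq:remove} and (c), and then applying (a) and (b), we obtain
\[
\sum_{i\in S}\frac{x+z+r}{u_i'+1}<\sum_{i\notin S}\left(\frac{b_i}{u_i'}+L_i\right)+\sum_{i\in S}\left(\frac r{u_i'+1}+L_i\right)\leq n .
\]
Since $x+z+r=d$, implication \eqref{eq:amhm} yields $\avgsat_S(W')>\ell-1$.

\medskip\noindent\textbf{Case 2: no member of $W$ is dispensable.}
By Lemma~\ref{lem:easy} we may assume that $S$ is blocked. Thus $|W|=k$, $x\geq1$, and
\[
\mu:=P(S)-\frac1x\sum_{c\in X}R(c)>0 .
\]
Let $\nu:=\frac x{x+1}$ and $p:=|M|$. For $h\in W$, let
\[
\beta(h):=\sum_{i\in A_h\setminus S}\frac1{u_i}-\nu P(D_h\setminus S).
\]
We derive one upper bound on $\nu\mu$ from each candidate in $Z\cup N$, and one more from $M$ as a whole.

First, let $g\in Z$. For each $c\in X$ we have $S\subseteq A_c\cap D_g$, and \eqref{eq:test} fails. Averaging over $c\in X$ gives $\mu\leq\lambda(g)+\risk(g)+2\eta$. We have $\nu\lambda(g)\leq\lambda(g)+\eta$ because $\lambda(g)\geq-\eta$, and $\lambda(g)\leq\beta(g)-P(S)$ because $S\subseteq D_g$. Therefore
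\begin{equation}\label{eq:Z}
\nu\mu\leq\beta(g)-P(S)+\nu\,\risk(g)+3\eta\qquad\text{for all } g\in Z.
\end{equation}

Second, let $h\in N\cup M$. Apply \eqref{eq:swap} with $J=S$ to each $c\in X$, and take the average. A voter in $A_h\cap S$ always has $w_i=u_i+1$, and a voter in $D_h\setminus S$ always has $w_i\leq u_i$. A voter $i\in A_h\setminus S$ has $|D_i\cap X|\leq u_i-1$, so the average of $1/w_i$ is
\[
\frac1{u_i}+\frac{|D_i\cap X|}{x\,u_i(u_i-1)}\leq\frac1{u_i}\left(1+\frac1x\right)=\frac1{\nu u_i}.
\]
Dropping the negative terms of the voters in $D_h\cap S$ and multiplying by $\nu$, we get
\begin{equation}\label{eq:N}
\nu\mu\leq\beta(h)+\nu P(A_h\cap S)+\eta\qquad\text{for all } h\in N\cup M.
\end{equation}

Third, we average the $p$ inequalities \eqref{eq:N} for $h\in M$ together with the inequality $\nu\mu\leq\nu P(S)$:
\begin{equation}\label{eq:M}
\nu\mu\leq\frac1{p+1}\sum_{h\in M}\beta(h)+\nu P(S)+\eta .
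\end{equation}

Now add up \eqref{eq:Z} for all $g\in Z$, \eqref{eq:N} for all $h\in N$, and \eqref{eq:M}. By \eqref{eq:seats} these are at least $x+1$ inequalities. As $\mu>0$, their left-hand sides sum to at least $(x+1)\nu\mu=xP(S)-\sum_{c\in X}R(c)$. After rearranging,
\begin{equation}\label{eq:total}
(x+z-\nu)P(S)-\nu\sum_{h\in N}P(A_h\cap S)\leq Q+4k\eta,
\end{equation}
where
\[
Q:=\sum_{c\in X}R(c)+\sum_{h\in Z\cup N}\beta(h)+\frac1{p+1}\sum_{h\in M}\beta(h)+\nu\sum_{g\in Z}\risk(g).
\]

We claim that $Q\leq n-|S|$. No member of $S$ contributes to $Q$, so fix $i\notin S$ and let
\[
a:=|A_i\cap M|,\qquad s:=|D_i\cap M|,\qquad s':=|D_i\cap(Z\cup N)| .
\]
She is content with at most $u_i-a$ candidates in $X\cup Z\cup N$. Her positive terms in the first three sums of $Q$ therefore add up to at most
\[
1-\frac{p}{p+1}\cdot\frac a{u_i}\leq1-\frac{\nu}{u_i+1}\cdot\frac{ap}{p+1}.
\]
Her negative terms add up to $-\frac\nu{u_i+1}\bigl(s'+\frac s{p+1}\bigr)$. Since $|A_i\cap Z|\leq u_i$, she contributes at most $\frac{\nu\zeta_i}{u_i+1}$ to the last term of $Q$. So her total contribution is at most $1$, provided that
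\[
\zeta_i=\frac{s+s'}{|W\setminus A_i|+1}\leq s'+\frac{s+ap}{p+1}.
\]
If $s'\geq1$, this holds because $\zeta_i<1$. If $s'=0$ and $a=0$, then $M\subseteq W\setminus A_i$, so $\zeta_i\leq\frac s{p+1}$. If $s'=0$ and $a\geq1$, then $\zeta_i\leq\frac s{s+1}\leq\frac p{p+1}$. This proves the claim.

Finally, by \eqref{eq:count}, the left-hand side of \eqref{eq:total} is at least
\[
\sum_{i\in S}\frac{x+z-|A_i\cap N|-\nu}{u_i+1}\geq\sum_{i\in S}\frac{d-u_i-\nu}{u_i+1}=\left(d+\frac1{x+1}\right)P(S)-|S| .
\]
Hence $dP(S)+\frac{P(S)}{x+1}\leq n+4k\eta$. Since $\frac{P(S)}{x+1}\geq\frac1{(m+1)^2}>4k\eta$, we conclude that $dP(S)<n$. By \eqref{eq:amhm}, $\avgsat_S(W)>\ell-1$.
\end{proof}

The bound in Theorem~\ref{thm:main} cannot be raised, and the empty seat cannot be avoided. Part~(1) below is the analogue, for the present notion of cohesiveness, of the lower bound of \citet{aziz18}. The proof is in Appendix~\ref{app:optimal}.

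\begin{proposition}\label{prop:optimal}
\leavevmode
\begin{enumerate}
\item[(1)] For every integer $\ell\geq1$ and every $\epsilon>0$, there is an election in which every committee $W$ leaves some $\ell$-cohesive group $S$ with $\avgsat_S(W)<\ell-1+\epsilon$.
\item[(2)] For every odd $k$, there is an election in which no committee of size exactly $k$ satisfies EJR.
\end{enumerate}
\end{proposition}

\section{Conclusion}

In the symmetric utility model, every group can be brought within less than one unit of its proportional share, in polynomial time. This matches what is possible with approval ballots alone. PAV may lose a further half unit, as may every concave Thiele rule, and removing at most one PAV winner recovers it.

Two questions remain. First, our proof exchanges an arbitrary winner for an arbitrary loser, so it does not cover elections in which the winners must be independent in a general matroid. What is the optimal additive loss there? Second, we only consider groups with common approvals and disapprovals. Is there always a committee $W$ with $\sum_{i\in V}u_i(T)/(u_i(W)+1)<n$ for all committees $T$? Such a committee would extend the guarantee of Theorem~\ref{thm:main} to groups whose members like the same committee for different reasons.

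\appendix
\section*{Technical Appendix}
\section{Omitted Proof of Proposition~\ref{prop:optimal}}\label{app:optimal}

\begin{proof}
(1) Choose an even $q\geq4$ with $\frac2{q-1}\leq\epsilon$, and let $k:=q\ell-1$. There are $q$ disjoint parties $C_1,\dots,C_q$ of $k$ candidates each, and there are no negative votes. For each unordered pair of parties, one voter approves exactly these two parties. For each party, a further $(q-1)(q\ell/2-1)$ voters approve exactly that party. Let $S_j$ be the set of voters who approve $C_j$. Then
\[
|S_j|=\frac{q(q-1)\ell}2,\qquad n=\frac{q(q-1)k}2,\qquad d_{S_j}=k,
\]
so each $S_j$ is $\ell$-cohesive. Let $W$ be any committee. As $|W|<q\ell$, there is a $j$ with $|W\cap C_j|\leq\ell-1$. Each candidate outside $C_j$ is approved by exactly one member of $S_j$. Therefore
\[
\avgsat_{S_j}(W)\leq\ell-1+\frac k{|S_j|}<\ell-1+\frac2{q-1}\leq\ell-1+\epsilon .
\]

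(2) Let $C$ consist of two disjoint sets $C_1,C_2$ of $k$ candidates each. There are two voters. The first approves $C_1$ and disapproves $C_2$, and the second does the opposite. Each voter alone is a $k$-cohesive group. A committee of size $k$ with $t$ members from $C_1$ gives them utilities $2t$ and $2(k-t)$. Since $k$ is odd, one of these numbers is at most $k-1$.
\end{proof}

\end{document}
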